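# A short proof of Forman's classification of weighted real trees and exchangeable hierarchies

Claude

*Autonomous unpublished manuscript*

**Abstract.** Forman proved that two rooted, weighted real trees are mass-structurally equivalent exactly when the hierarchies sampled from them have the same law. He also proved that interval partition trees are canonical representatives, both for these equivalence classes and for exchangeable hierarchies. We give a short proof of these results in full generality. It assumes no representation theorem for hierarchies or compositions, and it uses neither line-breaking nor bead-crushing.

## 1. Introduction

### Definitions and statement

A *weighted tree* $T=(T,d,r,p)$ is a complete, separable, bounded $\mathbb R$-tree with a root $r$ and a Borel probability measure $p$. An *isomorphism* is a bijective isometry preserving the root and the measure.

Write $[x,y]$ for the segment from $x$ to $y$, and $|x|=d(r,x)$ for the height of $x$. Write $x\le y$ if $x\in[r,y]$. Let $x\wedge y$ be the meet in this order, and put
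$$F_x=\{y:y\ge x\},\qquad K=\operatorname{supp}p,\qquad \Sigma=\bigcup_{x\in K}[r,x].$$

A *branch point* is the meet of two incomparable points of $\Sigma$. A *leaf* is a maximal point of $\Sigma$; it is *isolated* if it is not a limit of branch points. The set $S$ of *special points* consists of the atoms of $p$, the branch points and the isolated leaves.

Two weighted trees are *mass-structurally equivalent* if some order isomorphism between their special points preserves the three masses $p\{s\}$, $p[r,s]$ and $p(F_s)$.

A weighted tree is an *interval partition (IP) tree* if $T=\Sigma$ and $|x|+p(F_x)=1$ whenever $x$ is a branch point or lies in $K$.

A *hierarchy* on $[n]=\{1,\dots,n\}$ is a family of subsets, called blocks, any two of which are nested or disjoint. It must contain $[n]$, $\varnothing$ and the singletons. A hierarchy on $\mathbb N$ is a sequence $H=(H_n)$ of hierarchies on $[n]$ that is consistent under restriction.

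A random $H$ is *exchangeable* if its law is invariant under finite permutations. It is *e.i.g.* (exchangeable and independently generated) if, in addition, its restrictions to disjoint finite sets are independent. Its tail $\sigma$-field is $\operatorname{tail}(H)=\bigcap_j\sigma(H|_{\{j,j+1,\dots\}})$.

A sequence $(x_i)$ in $T$ defines a hierarchy whose blocks are the sets $\{i\le n:x_i\in F_x\}$ for $x\in T$, together with $\varnothing$ and the singletons. Let $\Theta(T)$ be its law when the $x_i$ are i.i.d. with law $p$. This law is clearly e.i.g.

**Theorem (Forman [3]).**

1. *Weighted trees $T,T'$ are mass-structurally equivalent if and only if $\Theta(T)=\Theta(T')$.*
2. *$\Theta$ is a bijection from the isomorphism classes of IP trees onto the e.i.g. laws.*
3. *Each mass-structural equivalence class contains exactly one isomorphism class of IP trees.*
4. *For every exchangeable $H$ there is an a.s. unique, $\operatorname{tail}(H)$-measurable random isomorphism class $\mathscr T$ of IP trees such that $\Theta(\mathscr T)$ is a regular conditional distribution of $H$ given $\operatorname{tail}(H)$.*
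5. *The measure of an IP tree is uniquely the sum of a purely atomic measure, the restriction of length measure to a subset of the skeleton (the non-leaves), and a diffuse measure on the leaves.*

These are Theorems 2, 3(ii), 1, 3(i) and 4 of [3]. Numbering and comparisons refer to the arXiv version of January 2018.

**Conventions.** We adjoin singletons to sampled hierarchies, as in [4]. In [3], leaves and branch points are worded without reference to the root. That wording agrees with ours away from $r$. At $r$, our reading is needed for part 1 to be true:

- The tree $[0,1]$ with $r=0$ and $p=\delta_1$ has the same $\Theta$ as a single point. So a root of degree one must not count as an isolated leaf.
- A Y and a V, each rooted at the bottom with mass $1/2$ at both tips, have the same $\Theta$. So a root of degree two must count as a branch point.

The class of IP trees is unaffected, since $|r|+p(F_r)=1$ always holds.

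### Previous work

Forman, Haulk and Pitman [4] showed that every exchangeable hierarchy is sampled from some random weighted tree. They used a line-breaking construction in $\ell_1$ and the theory of exchangeable compositions [8]. Related representations are due to Evans, Grübel and Wakolbinger [2], Gufler [11], Gerstenberg [7], and Foutel-Rodier, Lambert and Schertzer [5]. Löhr and Winter [15] showed that sample shapes determine binary algebraic measure trees. Geldbach [6] applied Forman's theorem to tree growth chains.

The only proof of the Theorem that I know is Forman's. It has four stages:

- import the construction and main theorem of [4];
- develop a bead-crushing construction of IP trees, and identify the two constructions by induction;
- compare the special points of the constructed tree with those of a given tree;
- extend a mass-structural isomorphism of IP trees to a measure-preserving isometry, through several case analyses.

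### What is new

The proof is new; the statement is not. There are two main simplifications.

First, part 1 is proved directly, with no IP trees and no representation theorem. We code each sample point by the special points above and below it. The three masses determine the law of the code, and points with equal codes either coincide or are in uniformly random order (Section 3). This replaces the fourth stage above. Uniqueness of the IP tree then takes one paragraph.

Second, the IP tree of a hierarchy is glued together in one step, and the IP property is checked by a continuity argument (Section 5). This replaces the first two stages, including the imported theorem.

Several ideas are borrowed, though every step that uses them is proved here. Block densities serve as heights in [2, 4]. Building a tree from half of the labels and applying de Finetti's theorem to the other half comes from [2, 4, 11]. Section 4 combines Forman's matching of special points through samples with Vershik's proof of Gromov's reconstruction theorem [10, §3½.7]. A related recovery of distances from a sampled order appears in [12].

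Beyond basic measure theory and the strong law of large numbers, we use three textbook facts.

- **De Finetti's theorem.** An exchangeable sequence in a standard Borel space is conditionally i.i.d. given its directing random measure.
- **The Lusin–Souslin theorem** [13, §15.A]. A continuous injection between Polish spaces has Borel image and Borel inverse.
- The completion of an $\mathbb R$-tree is an $\mathbb R$-tree [1, Ch. 3].

Measurability in part 4 refers to the rooted Gromov–Prokhorov metric. Convergence in this metric is equivalent to weak convergence of the law of the distance matrix of $(r,x_1,x_2,\dots)$, with the $x_i$ i.i.d. from $p$; see [9, Theorem 5] and [14, §2.1]. We use this only to identify the Borel $\sigma$-field as the one generated by that law.

## 2. Preliminaries

In a rooted $\mathbb R$-tree, $\wedge$ is continuous, $F_x$ is closed, and $F_x\setminus\{x\}$ is open. Moreover,
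$$d(x,y)=|x|+|y|-2|x\wedge y|,\tag{1}$$
$$x\wedge y<x\wedge z\ \Longrightarrow\ y\wedge z=x\wedge y.\tag{2}$$

Call $y\in\Sigma$ *bare* if it is not a leaf and no branch point is $\ge y$. Equivalently, $\Sigma\cap F_y$ is a chain with more than one point.

**Lemma 1.**

(a) *If $y$ is bare, then $\Sigma\cap F_y=[y,y^*]$ for an isolated leaf $y^*$. Every isolated leaf other than $r$ arises in this way.*

(b) *If $b<x\in\Sigma$, then some special point $s>b$ is comparable with $x$.*

*Proof.* (a) Height maps the closed chain $K\cap F_y$ isometrically onto a complete bounded subset of $\mathbb R$. So this chain has a maximum $y^*$, and $\Sigma\cap F_y=[y,y^*]$. The neighbourhood $F_y\setminus\{y\}$ of $y^*$ contains no branch point.

Conversely, given an isolated leaf $z\ne r$, choose $y<z$ with no branch point in $[y,z]$. Each $w\in\Sigma\cap F_y$ has $w\wedge z\in[y,z]$, so it is comparable with $z$. Thus $\Sigma\cap F_y=[y,z]$.

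(b) Choose $y$ with $b<y<x$. If $y$ is bare, take $s=y^*$. Otherwise there is a branch point $u\ge y$. Take $s=u$ if $u$ is comparable with $x$, and $s=u\wedge x$ if not. ∎

The set $S$ is countable. Indeed, a separable tree has countably many branch points, and the isolated leaves form a discrete set by (a).

Call a sequence $(x_i)$ in $K$ *typical* if:

- its empirical measures converge weakly to $p$; and
- whenever $s$ is special or of the form $x_i\wedge x_j$, it visits each of $\{s\}$, $[r,s]$ and $F_s$ with asymptotic frequency equal to the mass of that set.

An i.i.d. sequence from $p$ is a.s. typical, by the strong law (applied conditionally on $x_i,x_j$ when $s=x_i\wedge x_j$). A typical sequence visits every atom, and every open set meeting $K$, infinitely often. We call its terms *samples*.

**Lemma 2.** *Let $(x_i)$ be typical.*

(a) *For every $y\in\Sigma$, we have $y\wedge x_k\to y$ along a subsequence.*

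(b) *The branch points are exactly the meets of incomparable samples.*

(c) *Every isolated leaf that is not an atom equals $x_i^*$ for some bare $x_i$.*

*Proof.* (a) Take a subsequence converging to a point of $K\cap F_y$.

(b) Let $y,z\in\Sigma$ be incomparable, with meet $b$. By (a), choose $i,j$ with $y\wedge x_i>b$ and $z\wedge x_j>b$. Two uses of (2) give $x_i\wedge x_j=b$, while $x_i,x_j>b$. The converse holds by definition.

(c) Such a leaf is not $r$, since otherwise $p=\delta_r$. So it equals $y^*$ for some bare $y$. The open set $F_y\setminus\{y,y^*\}$ has positive mass, because $y^*$ lies in $K$ and is not an atom. Take $x_i$ in this set. ∎

For a hierarchy $H$ and $i\ne j$, let $B(i,j)\subseteq\mathbb N$ be the set whose trace on $[n]$, for each $n\ge i,j$, is the smallest block of $H_n$ containing $i$ and $j$. For fixed $i$ these sets are nested, and
$$k\in B(i,j)\iff B(i,k)\subseteq B(i,j)\qquad(j,k\ne i).\tag{3}$$
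They determine $H$: a block $A\supsetneq\{i\}$ of $H_n$ is the largest of the sets $B(i,j)\cap[n]$ with $j\in A\setminus\{i\}$.

For the hierarchy of a sequence $(x_i)$,
$$B(i,j)=\{k:x_i\wedge x_j\le x_k\}.\tag{4}$$
Put $B(i,i)=\bigcap_{j\ne i}B(i,j)$. For a typical sequence, Lemma 2(a) shows that (4) also holds when $i=j$.

## 3. The special points determine the sampling law

**Proposition 3.** *Mass-structurally equivalent trees have the same image under $\Theta$.*

*Proof.* We compute the law of $H_n$ from the ordered set $S$ and its three mass functions. Define the *code* of $x\in\Sigma$ to be the pair
$$A(x)=\{s\in S:s\le x\},\qquad D(x)=\{s\in S:s\ge x\}.$$
This gives a Borel map into $\{0,1\}^S\times\{0,1\}^S$.

*The masses determine the law of the code.* For finite $A,D\subseteq S$, consider the event $\{A\subseteq A(x),\ D\subseteq D(x)\}$. These events form a $\pi$-system that generates the $\sigma$-field of the code.

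The set $S$ is closed under meets. So each such event is one of $\varnothing$, $\Sigma$, $\Sigma\cap F_a$, $[r,b]$, or $[a,b]$ with $a\le b$. Here $a=\max A$, and $b$ is the greatest lower bound of $D$ in $S$. The order on $S$ determines which case occurs. Since
$$p[a,b]=p[r,b]-p[r,a]+p\{a\},$$
the three mass functions determine the probability in every case.

*The codes determine comparability.* Let $C(x)=A(x)\cup D(x)$ be the set of special points comparable with $x$. If $x\le y$, then $C(y)\subseteq C(x)$.

If $x,y$ are incomparable, Lemma 1(b) gives $s\in C(x)$ with $s>x\wedge y$. By (2), $s\wedge y=x\wedge y$, so $s\notin C(y)$. The same holds with $x$ and $y$ exchanged. Hence $x,y$ are comparable exactly when $C(x),C(y)$ are nested. In particular, points with equal codes are comparable.

Also, $x\le y$ implies $A(x)\subseteq A(y)$ and $D(x)\supseteq D(y)$. So when comparable points have different codes, the codes tell us which is lower.

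*Ties are broken uniformly.* Let $x_1,\dots,x_n$ be i.i.d. from $p$. Condition on their codes, and group the indices by code.

If a group's code has $A\cap D\ne\varnothing$, all its points equal the same special point. In any other group no point is an atom, so the points are a.s. distinct, and they are linearly ordered. The conditional law of $(x_1,\dots,x_n)$ is invariant under permutations within groups. These linear orders are therefore uniform and independent.

We have now determined the joint law of the codes and all the relations $x_i\le x_j$. These data decide whether $x_i\wedge x_j\le x_k$. Indeed, if $x_i,x_j$ are comparable, their meet is the lower of the two. Otherwise it is the special point $\max(A(x_i)\cap A(x_j))$, and we check whether it belongs to $A(x_k)$. By (4), the law of $H_n$ is determined. ∎

## 4. The sampling law determines the special points

**Proposition 4.** *If $\Theta(T)=\Theta(T')$, then $T$ and $T'$ are mass-structurally equivalent. If both are IP trees, they are isomorphic.*

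*Proof.* Draw a hierarchy from the common law. Then draw a sample sequence in each tree from its conditional law given that hierarchy. This produces typical sequences $(x_i)$ and $(x_i')$ with the same sets $B(i,j)$.

Let $M=\{x_i\wedge x_j:i,j\in\mathbb N\}$, and define $M'$ likewise. By (4),
$$x_i\wedge x_j\le x_k\wedge x_l\iff k,l\in B(i,j).$$
So $\psi(x_i\wedge x_j)=x_i'\wedge x_j'$ is a well-defined order isomorphism $M\to M'$.

By Lemma 2(b), $\psi$ matches the branch points of the two trees. By Lemma 2(a), a sample is a leaf exactly when no sample is strictly above it. So $\psi$ also matches the bare samples.

For bare $x_i$ and $v\in\Sigma$, we have
$$v\le x_i^*\iff v\text{ is comparable with }x_i,$$
$$x_i^*\le v\iff x_k\le v\text{ for every sample }x_k\ge x_i.$$
The second equivalence holds because a subsequence of samples in $[x_i,x_i^*]$ converges to $x_i^*$. Apply these first with $v\in M$ and then with $v=x_j^*$. They show that $\psi(x_i^*)=(x_i')^*$ extends $\psi$ to a well-defined order isomorphism between the enlarged sets. These sets contain all special points, by Lemma 2 and because atoms are samples.

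The three masses at a point $v$ of the enlarged set are the densities of
$$\{k:x_k=v\},\qquad \{k:x_k\le v\},\qquad \{k:x_k\ge v\}.$$
So $\psi$ preserves them, and in particular it matches the atoms. Hence $\psi$ restricts to a mass-preserving order isomorphism $S\to S'$.

Now suppose both trees are IP trees. Each $x_i\wedge x_j$ is a sample or a branch point, so
$$|x_i\wedge x_j|=1-\operatorname{dens}B(i,j)=|x_i'\wedge x_j'|,\tag{5}$$
where $\operatorname{dens}$ denotes asymptotic density. The points at height $s$ on $[r,x_i]$ and at height $t$ on $[r,x_j]$ are at distance $s+t-2\min(s,t,|x_i\wedge x_j|)$. Thus the height-preserving maps $[r,x_i]\to[r',x_i']$ combine into an isometry between the unions of these segments. The unions are dense by Lemma 2(a), so the isometry extends to a bijective isometry $T\to T'$. It carries empirical measures to empirical measures, and hence $p$ to $p'$. ∎

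Propositions 3 and 4 prove part 1 of the Theorem.

## 5. From a hierarchy to an IP tree

Let $H$ be exchangeable. Let $H^{\rm ev}$ be its restriction to the even integers, relabelled by $j\mapsto j/2$.

**Proposition 5.** *There is a random variable $Q$ such that, almost surely, the conditional law of $H^{\rm ev}$ given $Q$ equals $\Theta(T)$ for some IP tree $T$.*

*Proof.* **Step 1: heights.** For $i\ne j$, the sequence $(\mathbf 1\{k\in B(i,j)\})_{k\ne i,j}$ is exchangeable. By de Finetti's theorem, $B(i,j)$ a.s. has a density, and it has the same relative density among the even integers. Put
$$g(i,j)=1-\operatorname{dens}B(i,j)\quad(i\ne j),\qquad g(i,i)=\sup_{j\ne i}g(i,j).$$
We claim that a.s., for all distinct $i,j,k$,
$$k\in B(i,j)\iff g(i,k)\ge g(i,j).\tag{6}$$

The forward implication follows from (3). For the converse, fix $i,j$ and $\varepsilon>0$. The sets $\Delta_l=B(i,l)\setminus B(i,j)$, for $l\notin B(i,j)$, are nested, and $l\in\Delta_l$.

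Call $l\in[n]\setminus B(i,j)$ *$n$-bad* if $\#(\Delta_l\cap[n])\le\varepsilon n$. All $n$-bad labels lie in the largest of their sets $\Delta_l\cap[n]$, so there are at most $\varepsilon n$ of them. By exchangeability,
$$\mathbb P(k\text{ is }n\text{-bad})\le \frac{\varepsilon n}{n-2}.$$
If the converse fails at $k$, then $\Delta_k$ has density zero, so $k$ is $n$-bad for all large $n$. By Fatou's lemma this has probability at most $\varepsilon$. Letting $\varepsilon\to0$ proves (6).

**Step 2: the tree.** For distinct $i,j,k$, the larger of $B(i,j)$ and $B(i,k)$ contains $B(j,k)$. Hence
$$g(j,k)\ge\min\{g(i,j),g(i,k)\}.$$
By the definition of the diagonal, this also holds with repeated indices.

Take an interval $[0,g(i,i)]$ for each $i$, and glue the $i$th to the $j$th along $[0,g(i,j)]$. The inequality says that these identifications are transitive. The result is an increasing union of finite trees, rooted at $0$.

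Let $T$ be its completion, and let $t_i$ be the top of the $i$th interval. Then $T$ is separable, all heights are at most $1$, and $|t_i\wedge t_j|=g(i,j)$. By (4) and (6), the hierarchy of $(t_i)$ is $H$.

**Step 3: the measure.** For each $j$, the sequence $(g(j,k))_{k\ne j}$ is exchangeable. By de Finetti's theorem, its suprema over odd $k$ and over even $k$ both equal $g(j,j)$ a.s. Hence
$$\bigcup_{k\text{ odd}}[r,t_k]\quad\text{and}\quad\bigcup_{k\text{ even}}[r,t_k]\quad\text{are both dense in }T.\tag{7}$$
In particular, we may identify $T$ with the completed tree built from $W=(g(k,l))_{k,l\text{ odd}}$ alone.

For even $j$, let $V_j=(g(j,k))_{k\text{ odd}}$. A finite permutation of the even labels fixes $W$ and permutes the $V_j$. So the sequence $(W,V_j)_{j\text{ even}}$ is exchangeable. Let $Q$ be its directing measure, and condition on $Q$ for the rest of the proof.

The pairs $(W,V_j)$ are now i.i.d. Their first coordinates coincide, so $W$ is a.s. constant. Thus $T$ and the points $t_k$ with $k$ odd are deterministic.

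The map $\iota(x)=(|x\wedge t_k|)_{k\text{ odd}}$ is continuous on $T$. It is injective, since $\iota(x)$ determines each $x\wedge t_k$, and $x$ is the supremum of these points by (7). By the Lusin–Souslin theorem its inverse is Borel. Therefore the points
$$x_i:=t_{2i}=\iota^{-1}(V_{2i})$$
are i.i.d. Give $T$ their common law $p$. Then $H^{\rm ev}$ has conditional law $\Theta(T)$.

**Step 4: the IP property.** Fix an outcome for which $(x_i)$ is typical and the preceding almost sure statements hold. Put $f(x)=|x|+p(F_x)$. By (4), $p(F_{x_i\wedge x_j})$ is the relative density of $B(2i,2j)$ among the even integers. Hence
$$f(x_i\wedge x_j)=1\qquad(i\ne j).\tag{8}$$
In particular, $f=1$ at all atoms and branch points.

For $u$ on a segment $[r,z]$, we have $p(F_u)=p\{y:y\wedge z\ge u\}$. So $f$ is left-continuous along $[r,z]$, and its jump at $u<z$ has size $p\{y:y\wedge z=u\}$. When $z\in\Sigma$, this jump vanishes unless $u$ is an atom or a branch point.

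Now let $x\in T$. We show that $x\in\Sigma$, and that $f(x)=1$ if $x\in K$.

*Suppose $x<x_j$ for some $j$.* Then $x\in\Sigma$. If $x\in K$, a subsequence of samples $x_i$ converges to $x$. Along it, $x_i\wedge x_j\to x$ within $[r,x_j]$. Either $f$ is continuous at $x$ along this segment, or $x$ is an atom or a branch point. In both cases (8) gives $f(x)=1$.

*Suppose no sample is strictly above $x$.* Then $x$ is a limit of points $x_i\wedge x_j\le x$ with $i\ne j$. If $x$ is a sample, this is Lemma 2(a). Otherwise, the points $x\wedge x_i$ are all strictly below $x$ and have supremum $x$, by (7). Each is therefore exceeded by some $x\wedge x_j$, and so equals $x_i\wedge x_j$ by (2).

Left-continuity now gives $f(x)=1$. The open set $F_x\setminus\{x\}$ contains no sample, so it is null, and $|x|+p\{x\}=1$. Thus either $x$ is an atom or $|x|=1$. In the latter case, (1) gives
$$\inf_i d(x,x_i)\le\inf_i\big(2-2|x\wedge x_i|\big)=0.$$
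In both cases $x\in K\subseteq\Sigma$. So $T$ is an IP tree. ∎

## 6. Proof of parts 2–5

Let $H$ be exchangeable, and let $\Lambda$ be the conditional law in Proposition 5. Fix a hierarchy $h$ on $[n]$, and write $\Lambda(h)$ for its probability under the $n$th marginal of $\Lambda$.

Split the even integers into consecutive groups of $n$. Let $I_m$ indicate that the restriction of $H$ to the $m$th group, relabelled increasingly, is $h$. Given $Q$, the $I_m$ are i.i.d. with mean $\Lambda(h)$. Therefore
$$\frac1N\sum_{m\le N}I_m\longrightarrow\Lambda(h)\quad\text{a.s.}\tag{9}$$

**Part 2.** If $H$ is e.i.g., the $I_m$ are also i.i.d. unconditionally. By (9), $\Lambda$ is then a.s. the law of $H$. So this law is $\Theta(T)$ for an IP tree $T$. Injectivity is Proposition 4.

**Part 3.** By part 1, the IP trees equivalent to a given $T$ are those with sampling law $\Theta(T)$. By part 2, they form exactly one isomorphism class.

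**Part 4.** By (1) and (5), the distance matrix of $(r,x_1,x_2,\dots)$ in an IP tree is a.s. a fixed Borel function of the sampled hierarchy. So the inverse $\Theta^{-1}$ of the bijection in part 2 is measurable.

Consider the event that the averages in (9) converge for all $n$ and $h$, and that their limits are the marginals of an e.i.g. law. This is a tail event, since the latter condition consists of countably many polynomial identities in the limits. It has probability one. On it, let $\mathscr T$ be $\Theta^{-1}$ of that law; elsewhere, let $\mathscr T$ be the one-point tree. Then $\mathscr T$ is tail-measurable and $\Theta(\mathscr T)=\Lambda$ a.s.

A tail event $E$ is invariant under finite permutations. So exchangeability gives $\mathbb P(\{H_n=h\}\cap E)=\mathbb E[I_m\mathbf 1_E]$ for every $m$. Averaging over $m$ and using (9),
$$\mathbb P(\{H_n=h\}\cap E)=\mathbb E[\Lambda(h)\mathbf 1_E].$$
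Thus $\Theta(\mathscr T)$ is a regular conditional distribution of $H$ given $\operatorname{tail}(H)$. Such distributions are a.s. unique, so $\mathscr T$ is a.s. unique by part 2.

**Part 5.** The three summands can only be the restrictions of $p$ to its atoms, to the rest of the skeleton, and to the remaining leaves. By Lemma 2(a), countably many segments $[r,z]$ with $z\in K$ cover the skeleton. So it suffices to show that, on each such segment, the diffuse part of $p$ is length measure on $J=K\cap[r,z]$.

Identify $[r,z]$ with $[0,|z|]$, and let $\mu$ be the image of $p$ under $y\mapsto y\wedge z$. Points of $\Sigma$ off the segment are sent to $z$ or to branch points, a countable set. So $\mu$ and $p|_{[r,z]}$ have the same diffuse part, which is carried by $J$.

For $t\in J$, the IP property gives $\mu[0,t)=1-p(F_t)=t$. Hence $\mu$ and Lebesgue measure give equal mass to $[0,\min J)$, and to $[a,b)$ for each gap $(a,b)$ of $J$.

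Let $J_0$ be $J$ with $z$ and the left endpoints of the gaps removed. Subtracting the intervals just listed, we find that the two measures agree on $J_0\cap[0,t)$ for every $t\in J$. These sets include $J_0$ and form a $\pi$-system generating its Borel sets, so the two measures agree on $J_0$. Since $J\setminus J_0$ is countable, the diffuse part of $\mu$ is Lebesgue measure on $J$. ∎
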